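\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\title{Zigzag Persistence of Random Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Addendum}[equation]{Addendum}
\newtheorem*{Moral}{Moral}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Caution}[equation]{Caution}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sec}{\operatorname{Sec}}
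\newcommand{\Null}{\operatorname{Null}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{abstract}
Topological bootstrapping links random samples of a large point cloud through their unions, and reads the long bars of the resulting zigzag barcode as features which recur from sample to sample. We justify this reading, with no hypothesis on the point cloud. If points are sampled independently and the barcode usually separates into long and short bars, then the long bars follow one fixed space of features, which nearly every sample detects. They do so up to a fixed automorphism, and this is the identity when the sampling rate is suitably randomised. The error bounds do not depend on the size of the samples or on the number of short bars. The statement is false for samples of exactly prescribed size. For a point cloud spread over a closed manifold, we identify the features with the homology of the cloud, using a bounded expected number of sample points per ball.
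\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

\subsection{Overview}

Carlsson and de~Silva~\cite{CdS} introduced zigzag persistence with statistical applications in mind. One of these is \emph{topological bootstrapping} \cite[Example~1.2]{CdS}. A point cloud~$X$ is too large to handle, so one computes the homology $V(S_i)$ of small random samples $S_1, S_2, \dots$. How can one tell a few features, seen almost every time, from a large stock of features, each seen occasionally? Their proposal is to look for long bars in the barcode of
\begin{equation}
\label{eq:zigzag}
V(S_1) \to V(S_1 \cup S_2) \leftarrow V(S_2) \to \dots \leftarrow V(S_n).
\end{equation}

There is a logical gap in this proposal. A long bar records a chain of comparisons between neighbours. Nothing in the algebra prevents a class from drifting along the chain, so that its destination depends on the samples it happened to visit. The bar would then be a property of the ordering of the samples, and not of the data. This does occur, even when the barcode is perfectly clean (Example~\ref{ex:wander}).

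Our main result is that such random drift is ruled out when the points of each sample are chosen independently. We have three main goals:
\begin{itemize}
\item
To construct a fixed space of features, and a fixed rule which labels the cycles of any sample by these features (Sections \ref{sec:words} and~\ref{subsec:labels}).
\item
To prove the \emph{Rigidity Theorem}, which says that long bars follow these labels, and to derive a confidence statement from a single observed barcode (Section~\ref{sec:features}).
\item
To show, in a geometric setting, that the features are exactly the homology classes of~$X$ (Section~\ref{sec:manifold}).
\end{itemize}
A further goal is to treat barcodes which contain some bars of intermediate length. For this we prove a correlation inequality for random subspaces (Section~\ref{sec:nogap}).

\subsection{What a long bar means}

Fix a length~$\ell$, and let $\eps$ be the probability that the barcode of $3\ell$ samples contains a bar which covers $\ell$ of them but not all of them. So $\eps$ is small precisely when the barcode usually shows a gap between long and short bars. Let $E$ be the space spanned by the full-length bars of a pilot run of $\ell$ samples. We prove the following.
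\begin{itemize}
\item
A fresh sample detects every feature in~$E$, with probability at least $1-\eps$.
\item
There is an automorphism $g$ of~$E$, depending only on the pilot run, with this property. In a fresh run, each long bar labelled~$e$ at a given time is labelled $g^n e$ after $n$ further steps, with probability at least $1 - 12\eps\lceil n/\ell\rceil$.
\item
If a coin toss decides whether each sample is a single draw or the union of two draws, then we can take $g$ to be the identity, with $48$ in place of~$12$.
\end{itemize}
These statements hold for every point cloud, coefficient field and homological degree, and for every construction of complexes which respects inclusion of samples. Each sample may carry any amount of spurious homology.

The mechanism is monotonicity. Enlarging the samples gives a morphism of zigzag modules. It follows that two runs, one contained in the other and both with clean barcodes, must move the labels in the same way. Two independent runs are almost never nested. However, Harris's correlation inequality shows that nearly all clean runs are joined by chains of nested clean runs.

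\subsection{Earlier work}

Tausz and Carlsson~\cite{TC} implemented topological bootstrapping and studied it experimentally. We know of no previous theorem on the statistical meaning of its long bars.

There is a substantial theory of subsampling for ordinary persistence. It provides confidence sets for diagrams~\cite{Fasy}, estimates for averaged summaries~\cite{Chazal,CM}, and bootstrap consistency for persistent Betti numbers~\cite{RKP}. These results compare diagrams or numerical statistics, and do not follow an individual class from one sample to another. Reani and Bobrowski~\cite{RB} do match individual cycles, by comparing a reference sample with each resample inside their union. Our labels are defined by a comparison of the same kind. The new point is that comparison with a reference agrees with the chain of comparisons in~\eqref{eq:zigzag}.

The probabilistic ingredients are classical: the inequality of Harris~\cite{Harris}, and Seymour's inequality for incomparable families of sets~\cite{Seymour}. Section~\ref{sec:manifold} uses a count of space-time clusters, of the type familiar from percolation and from topological quantum memories~\cite{DKLP}. Bobrowski and Skraba~\cite{BS} showed that, on the flat torus, the true homology classes already appear among the noise when the number of points per ball is bounded. We show that the zigzag separates them from that noise.

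\subsection{Organisation of the paper}

Section~\ref{sec:words} contains the algebra, and an example which shows that algebra alone is not enough. Section~\ref{sec:features} introduces the labels and proves the Rigidity Theorem; this is the heart of the paper. Section~\ref{sec:nogap} removes the assumption of a gap, at the price of a weaker conclusion. Section~\ref{sec:manifold} treats point clouds on manifolds. The last two sections can be read independently of each other.

%-------------------------------------------------------------------
\section{Zigzag Diagrams of Samples}
\label{sec:words}

Fix a field~$\Ff$, a finite set~$X$, and a functor~$V$ from the subsets of~$X$, ordered by inclusion, to finite-dimensional vector spaces over~$\Ff$. The principal example is $V(S) = H_k(K(S);\Ff)$, where $K(S)$ is the \v{C}ech or Vietoris--Rips complex of~$S$ at a fixed scale.

\subsection{Words and bars}

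A \textbf{word} of length~$n$ is a sequence $w = (S_1, \dots, S_n)$ of subsets of~$X$, called its samples. Subwords are always consecutive, and juxtaposition denotes concatenation. Write $\Vv(w)$ for the zigzag module~\eqref{eq:zigzag}.

By Gabriel's theorem, $\Vv(w)$ is a direct sum of interval modules, and the multiset of intervals is unique \cite[Theorem~2.5, Proposition~2.2]{CdS}. These are the \textbf{bars} of~$w$. A choice of decomposition gives each bar a basis vector in every space that it meets. Each arrow sends such a vector to the basis vector of the same bar if there is one, and to zero otherwise. A decomposition for~$w$ restricts to a decomposition for each subword.

A bar \textbf{covers} a subword if it contains the positions of all the samples in that subword. It is \textbf{full} if it covers~$w$. The number of full bars is written $\rk(w)$.

\begin{Definition}
A word of length at least~$\ell$ is \textbf{$\ell$-gapped} if every bar which covers $\ell$ or more samples is full.
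\end{Definition}

When $\ell$ is understood we simply say `gapped'.

\begin{Lemma}
\label{lem:gapped}
In a gapped word, every subword of length at least~$\ell$ is gapped. Conversely, a word of length at least $\ell$ is gapped if all of its subwords of length $\ell+1$ are gapped.
\end{Lemma}

\begin{proof}
Every bar of a subword is the restriction of a bar of the word, which gives the first statement. For the second, suppose that a bar covers at least $\ell$ samples and is not full. Take a sample just beyond one end of it, together with the $\ell$ nearest samples that it covers. This subword is not gapped.
\end{proof}

Decompositions are not canonical, so we need an intrinsic description of the full bars.

\begin{Definition}
A \textbf{section} of~$w$ is a sequence $x = (x_1, \dots, x_n)$, with $x_i \in V(S_i)$, such that $x_i$ and $x_{i+1}$ have the same image in $V(S_i \cup S_{i+1})$ for all $i<n$. The sections form a vector space $\Sec(w)$. We define
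\[
\Null(w) = \{ x \in \Sec(w) \mid x_1 = 0 \} + \{ x \in \Sec(w) \mid x_n = 0 \},
\qquad
L(w) = \Sec(w)/\Null(w).
\]
\end{Definition}

Call a bar \textbf{anchored} if both of its ends are at samples, rather than at unions.

\begin{Lemma}
\label{lem:basis}
Fix a decomposition of $\Vv(w)$. Then $\Sec(w)$ has a basis indexed by the anchored bars, and $L(w)$ has a basis indexed by the full bars.
\end{Lemma}

\begin{proof}
Sections can be computed one summand at a time. For an anchored bar they form a line, spanned by the sequence of its basis vectors. Suppose instead that a bar has an end at a union. A section must map to zero in that union, because the summand vanishes at one of the two adjacent samples. It then vanishes throughout.

The sections with $x_1 = 0$ are spanned by the anchored bars which miss~$S_1$, and similarly for~$S_n$. So $\Null(w)$ is spanned by the anchored bars which are not full.
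\end{proof}

\begin{Remark}
The space $L(w)$ is isomorphic to the image of the map from the limit of $\Vv(w)$ to its colimit. This description of the full bars is well known; see Kinser~\cite{Kinser} and Kim and M\'emoli~\cite{KM}.
\end{Remark}

All the terms of a section have the same image in~$V(X)$, and this image is zero for a null section. We obtain a linear map
\[
\pi_w : L(w) \to V(X),
\]
which assigns to each full bar a class of the whole point cloud.

\subsection{Transport}

The bars of a word compare its different subwords.

\begin{Definition}
Let $u, u'$ be subwords of~$w$, at specified positions. The \textbf{transport} from $u$ to~$u'$ is the subspace
\[
\tau_w(u,u') = \left\{ \left( [x|_u], [x|_{u'}] \right) \mid x \in \Sec(w) \right\} \leq L(u) \oplus L(u').
\]
When it is the graph of a linear map $L(u) \to L(u')$, we use the same symbol for that map.
\end{Definition}

Fix a decomposition of $\Vv(w)$. For a bar~$\beta$, let $\beta_u \in L(u)$ be the corresponding basis vector if $\beta$ covers~$u$, and zero otherwise. By Lemma~\ref{lem:basis},
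\begin{equation}
\label{eq:transport}
\tau_w(u,u') = \operatorname{Span} \left\{ (\beta_u, \beta_{u'}) \mid \beta \text{ an anchored bar of } w \right\}.
\end{equation}

\begin{Lemma}
\label{lem:transport}
Let $w$ be gapped, and let $u, u', u''$ be subwords of length at least~$\ell$. Then $\tau_w(u,u')$ is an isomorphism, and
\[
\tau_w(u',u'') \circ \tau_w(u,u') = \tau_w(u,u''),
\qquad
\pi_{u'} \circ \tau_w(u,u') = \pi_u.
\]
The map $\tau_w(u,u')$ is unchanged if $w$ is replaced by a subword which contains $u$ and~$u'$.
\end{Lemma}

\begin{proof}
The bars which cover any one of these subwords are exactly the full bars of~$w$. By~\eqref{eq:transport}, the transport sends $\beta_u$ to $\beta_{u'}$ for each full bar~$\beta$. All the statements follow.
\end{proof}

For words of equal length, write $w \leq \tilde w$ if $S_i \subseteq \tilde S_i$ for all~$i$. The maps $V(S_i) \to V(\tilde S_i)$ carry sections to sections, and null sections to null sections. They therefore induce a map $\iota : L(w) \to L(\tilde w)$.

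\begin{Lemma}[Monotonicity]
\label{lem:monotone}
Let $w \leq \tilde w$. Let $u, u'$ be subwords of~$w$, and let $\tilde u, \tilde u'$ be the subwords of~$\tilde w$ in the same positions. Then
\[
(\iota \oplus \iota)\, \tau_w(u,u') \leq \tau_{\tilde w}(\tilde u, \tilde u').
\]
\end{Lemma}

\begin{proof}
The map $\Sec(w) \to \Sec(\tilde w)$ commutes with restriction to subwords.
\end{proof}

\subsection{Wandering bars}

Now let $\nu$ be a probability law on the subsets of~$X$. A \textbf{run} is a word whose samples are independent with law~$\nu$.

\begin{Caution}
Even if runs are almost always gapped, the transport between the two ends of a run may be determined by the accidental choice of the samples in between.
\end{Caution}

\begin{Example}
\label{ex:wander}
Fix $N \geq 1$ and $q \geq 2$, and let $\nu$ be uniform on the $N$-element subsets of~$X$. To each such subset~$A$ attach $q$ vertices $(A,1), \dots, (A,q)$. For each pair of disjoint $N$-element subsets, choose a perfect matching between their two sets of vertices. Let $K(S)$ be the graph formed by the vertices with $A \subseteq S$ and the matching edges between them, and let $V(S) = H_0(K(S))$.

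Let $S,T$ be disjoint samples. The only $N$-element subset of $S \cup T$ disjoint from~$S$ is~$T$, and vice versa. So the vertices of $S$ and~$T$ form $q$ components of $K(S \cup T)$, each a single edge. A word of pairwise disjoint samples therefore has $q$ full bars, and no other bar covers a sample. It is $1$-gapped, and its transport is the composite of the matchings. A run of fixed length is of this kind with probability tending to~$1$ as $|X| \to \infty$.

Compare the runs $uTu'$ and $uT'u'$, in which one middle sample has been drawn twice. Suppose the matchings are chosen uniformly and independently. When all the samples are disjoint, the two transports $L(u) \to L(u')$ differ by a uniformly random permutation. So for some fixed choice of matchings, they agree with probability at most $1/q! + o(1)$.

When $N = 1$, this is the zero-dimensional Vietoris--Rips homology of the point cloud $X \times \{1, \dots, q\}$ at scale~$1$, where matched points are at distance~$1$ and other pairs are at distance~$2$. The points are being sampled in batches of size~$q$.
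\end{Example}

\begin{Moral}
The barcode by itself cannot certify that a long bar follows a single feature. Any such guarantee must use the way the samples are drawn.
\end{Moral}

%-------------------------------------------------------------------
\section{From Long Bars to Features}
\label{sec:features}

Fix $\ell \geq 2$, and define
\[
\eps = \Pp\left( \text{a run of length $3\ell$ is not $\ell$-gapped} \right).
\]
By Lemma~\ref{lem:gapped}, the same number bounds the probability of failure for all lengths from $\ell$ to~$3\ell$.

\subsection{Labels}
\label{subsec:labels}

Let $v$ be a word of length~$\ell$, with first sample~$S_0$. We use it as a reference, and call $E = L(v)$ its space of \textbf{features}.

\begin{Definition}
Let $S \subseteq X$. A class $x \in V(S)$ has the \textbf{label} $e \in E$ if $e$ is represented by a section $z$ of~$v$ such that $x$ and~$z_1$ have the same image in $V(S \cup S_0)$. We say that $S$ \textbf{detects}~$E$ if every feature is the label of some class in~$V(S)$, and no class has two labels.
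\end{Definition}

Once the reference is fixed, the label of a class depends only on that class and on the sample which contains it. Labels are preserved by the maps $V(S) \to V(\tilde S)$.

Let $\rho(j)$ be the expected number of full bars in a run of length~$j$.

\begin{Proposition}
\label{prop:detect}
Let $v$ be a run of length~$\ell$, and let $S$ be an independent sample. Then
\[
\Pp\left( S \text{ does not detect } L(v) \right)
\leq
\min\left\{ \eps,\; \frac{2\rho(\lceil \ell/2 \rceil)}{\ell} \right\}.
\]
\end{Proposition}

\begin{proof}
Suppose that $\rk(Sv) = \rk(v)$. The pairs (class, label) are the values of the sections of~$Sv$ in $V(S) \oplus L(v)$. Decompose $\Vv(Sv)$. Each bar which covers~$v$ also covers~$S$, and contributes a basis vector of~$V(S)$ paired with a basis vector of~$L(v)$. Each other anchored bar contributes zero, or a different basis vector of $V(S)$ paired with zero. Hence $S$ detects~$L(v)$.

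The equality $\rk(Sv) = \rk(v)$ holds when $Sv$ is gapped, which gives the first bound. It also fails with probability at most $\rho(\ell) - \rho(\ell+1)$. Now $\rho(j) - \rho(j+1)$ is the expected number of bars of a long run which cover $S_2, \dots, S_{j+1}$ but not~$S_1$. This is non-increasing in~$j$. Summing over $\lceil \ell/2 \rceil \leq j \leq \ell$ gives the second bound.
\end{proof}

Bars acquire labels from the classes which represent them. Let $u$ be a word of length~$\ell$ such that $uv$ is gapped, and define the isomorphism
\[
\lambda_u = \tau_{uv}(u,v) : L(u) \to E.
\]
A section of~$u$ extends to~$uv$ exactly when its last term has a label. So every element of~$L(u)$ is represented by a section whose last term has a label, and $\lambda_u$ returns that label.

Everything so far is valid in Example~\ref{ex:wander}. What goes wrong there is that the label of a bar changes at random from one step to the next.

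\subsection{Monotone sampling}

\begin{Definition}
The law~$\nu$ is \textbf{monotone} if a sample can be generated as an increasing function of finitely many independent random bits, of arbitrary biases. Its \textbf{overlap} is
\[
\theta = \sum_{W \subseteq X} \min\left\{ \Pp(S = W),\, \Pp(S \cup T = W) \right\},
\]
where $S, T$ are independent samples.
\end{Definition}

\begin{Example}[Constant rate]
Keep each point $x \in X$ independently, with probability~$p_x$. This law is monotone. It includes the case of a Poisson number of independent draws from any distribution on~$X$.
\end{Example}

\begin{Example}[Two rates]
\label{ex:tworate}
Toss a fair coin. On heads take one constant-rate sample, and on tails take the union of two. This law is monotone. Its overlap is at least~$1/4$, because $S$ is the union of two constant-rate samples with probability~$1/2$, and $S \cup T$ is such a union with probability~$1/4$.
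\end{Example}

Harris's inequality~\cite{Harris} states that two increasing events, determined by independent bits, are positively correlated. Equivalently,
\begin{equation}
\label{eq:harris}
\Pp(U \cap D) \leq \Pp(U)\, \Pp(D)
\end{equation}
when $U$ is increasing and $D$ is decreasing. If $\nu$ is monotone then a whole run is an increasing function of independent bits. So \eqref{eq:harris} holds for sets of words which are closed upwards and downwards, respectively.

\begin{Lemma}
\label{lem:constant}
Let $\nu$ be monotone. Let $\Gg$ be a set of words of a given length, which contains a run with probability at least $1 - \eta$, where $\eta < 1/2$. Let $h$ be a function on~$\Gg$ such that $h(w) = h(\tilde w)$ whenever $w \leq \tilde w$ are both in~$\Gg$. Then some level set of~$h$ has probability at least $1 - 2\eta$.
\end{Lemma}

\begin{proof}
We may assume that $\Pp(\Gg) = 1 - \eta$. Let $A$ be any union of level sets, and let $A' = \Gg \setminus A$. Let $U$ be the set of words lying above some element of~$A$, and $D$ the set of words lying below some element of~$A$. Then $A \subseteq U \cap D$, and by hypothesis $A' \subseteq U^c \cap D^c$. From \eqref{eq:harris} and the Cauchy--Schwarz inequality,
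\[
\sqrt{\Pp(A)} + \sqrt{\Pp(A')}
\leq
\sqrt{\Pp(U)\Pp(D)} + \sqrt{\Pp(U^c)\Pp(D^c)}
\leq 1.
\]
(This is Seymour's inequality~\cite{Seymour}.) Squaring gives $\Pp(A)\Pp(A') \leq \eta^2/4$. The larger factor is at least $(1-\eta)/2 > \eta/2$, so the smaller factor is at most~$\eta/2$.

Thus every union of level sets has probability at most $\eta/2$ or at least $1 - 3\eta/2$. Begin with the empty union and add the level sets one at a time. At some step we pass from the first range to the second, and the level set added at that step has probability at least $1 - 2\eta$.
\end{proof}

\subsection{The Rigidity Theorem}

We come to the main result.

\begin{Theorem}[Rigidity]
\label{thm:rigid}
Let $\nu$ be monotone. To each word~$v$ of length~$\ell$ one can assign an automorphism $g_v$ of~$L(v)$, satisfying $\pi_v \circ g_v = \pi_v$, so that the following holds for every $n \geq 1$.

Let $v, w$ be independent runs of lengths $\ell$ and $\ell + n$. Let $u$ and~$u'$ consist of the first and last $\ell$ samples of~$w$. Then, with probability at least $1 - 12\eps \lceil n/\ell \rceil$, the words $w$, $uv$, $u'v$ are gapped and
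\[
\lambda_{u'} \circ \tau_w(u,u') = g_v^{\,n} \circ \lambda_u.
\]
\end{Theorem}

\begin{Addendum}
\label{add:rigid}
If $\nu$ has overlap $\theta > 0$, then the same conclusion holds with every $g_v$ equal to the identity, and with $\eps/\theta$ in place of~$\eps$.
\end{Addendum}

So under two-rate sampling each long bar keeps its label. Here are two consequences. The first makes no mention of a reference, and should be compared with Example~\ref{ex:wander}.

\begin{Corollary}[Independence of the route]
\label{cor:route}
Let $\nu$ be monotone, and let $u, u'$ be independent runs of length~$\ell$. Let $m, m'$ be runs of length~$j$, each independent of $(u,u')$. Then
\[
\tau_{umu'}(u,u') = \tau_{um'u'}(u,u')
\]
with probability at least $1 - 24\eps(1 + \lceil j/\ell \rceil)$. With $\eps/\theta$ in place of~$\eps$, the runs $m, m'$ may have different lengths, both at most~$j$.
\end{Corollary}

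\begin{proof}
Take an independent reference~$v$ and apply the theorem to each of the two runs. Both transports are equal to $\lambda_{u'}^{-1} g_v^{\,\ell+j} \lambda_u$. For the last statement, use the addendum.
\end{proof}

The two middle words may depend on each other in any way. In particular, one can redraw the intermediate samples, or apply a prescribed permutation to them, and with high probability obtain the same matching of long bars.

The second consequence is that the hypothesis can be checked from the barcode itself.

\begin{Corollary}[Confidence]
\label{cor:confidence}
Let $\nu$ be monotone. Fix $n \geq 3\ell$ and $0 < \alpha < 1$, and put
\[
\hat\eps = \frac{\log(1/\alpha)}{\lfloor n/3\ell \rfloor}.
\]
Compute the barcode of one run of length~$n$. If it is gapped, assert Proposition~\ref{prop:detect}, Theorem~\ref{thm:rigid} and Addendum~\ref{add:rigid} with $\hat\eps$ in place of~$\eps$. The probability of making a false assertion is at most~$\alpha$.
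\end{Corollary}

\begin{proof}
The assertion can be false only if $\eps > \hat\eps$. The run contains $\lfloor n/3\ell \rfloor$ independent subwords of length~$3\ell$. In that case it is gapped with probability at most $(1-\eps)^{\lfloor n/3\ell \rfloor} \leq \alpha$.
\end{proof}

We turn to the proof of the theorem. Fix a reference~$v$ and write $E = L(v)$. Let $w$ be a word of length at least~$\ell$, whose first and last $\ell$ samples form $u$ and~$u'$. Call~$w$ \textbf{regular} if $uv$ and $wv$ are gapped. Then $w$ and $u'v$ are gapped too, and by Lemma~\ref{lem:transport} we have an automorphism
\[
h(w) = \lambda_{u'} \circ \tau_w(u,u') \circ \lambda_u^{-1}
= \tau_{wv}(u,v) \circ \lambda_u^{-1}
\]
of~$E$, with $\pi_v \circ h(w) = \pi_v$. It records how the labels change along~$w$.

\begin{Lemma}
\label{lem:nested}
If $w \leq \tilde w$ are both regular, then $h(w) = h(\tilde w)$.
\end{Lemma}

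\begin{proof}
Let $\tilde u$ consist of the first $\ell$ samples of~$\tilde w$. Apply Lemma~\ref{lem:monotone} to $uv \leq \tilde u v$ and to $wv \leq \tilde w v$. All four transports are graphs of isomorphisms, and the map induced on~$L(v)$ is the identity. The two inclusions therefore say that
\[
\lambda_{\tilde u} \circ \iota = \lambda_u,
\qquad
\tau_{\tilde w v}(\tilde u, v) \circ \iota = \tau_{wv}(u,v),
\]
where $\iota : L(u) \to L(\tilde u)$. The first equation gives $\lambda_{\tilde u}^{-1} = \iota \circ \lambda_u^{-1}$. Hence
\[
h(\tilde w) = \tau_{\tilde w v}(\tilde u, v) \circ \iota \circ \lambda_u^{-1}
= \tau_{wv}(u,v) \circ \lambda_u^{-1} = h(w).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\eta = \eta(v)$ be the probability that a run of length~$2\ell$, followed by the fixed word~$v$, is not gapped. The average of $\eta(v)$ over runs~$v$ is~$\eps$. It is therefore enough to bound the probability of failure, for each fixed~$v$, by $12\eta\lceil n/\ell \rceil$. If $\eta \geq 1/12$ there is nothing to prove, and we let $g_v$ be the identity. Assume that $\eta < 1/12$.

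First let $1 \leq n \leq \ell$. By Lemma~\ref{lem:gapped}, a run of length $\ell + n$ is regular with probability at least $1 - 2\eta$. By Lemmas \ref{lem:nested} and~\ref{lem:constant}, there is an automorphism~$h_n$ of~$E$ such that
\begin{equation}
\label{eq:hn}
\Pp\left( w \text{ is regular and } h(w) = h_n \right) \geq 1 - 4\eta.
\end{equation}
Define $g_v = h_1$. This is a value of~$h$, so $\pi_v \circ g_v = \pi_v$.

We claim that $h_n = g_v^{\,n}$. Let $1 \leq n < \ell$, and let $w$ be a run of length $\ell + n + 1$. Let $w'$ be its initial subword of length $\ell + n$, and $w''$ its terminal subword of length $\ell + 1$. Since $12\eta < 1$, there is an outcome in which the events~\eqref{eq:hn} for $w$, $w'$ and~$w''$ all occur. The last $\ell$ samples of~$w'$ are the first $\ell$ samples of~$w''$, and $w$ is gapped. Lemma~\ref{lem:transport} gives $h(w) = h(w'')\, h(w')$. Thus $h_{n+1} = h_1 h_n$, and the claim follows.

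Now let $n$ be arbitrary. Cover $w$ by $\lceil n/\ell \rceil$ subwords, with lengths between $\ell+1$ and~$2\ell$, so that the last $\ell$ samples of each are the first $\ell$ samples of the next. With probability at least $1 - 4\eta\lceil n/\ell \rceil$, the event~\eqref{eq:hn} occurs for all of these pieces. In that case $uv$ and $u'v$ are gapped, by regularity of the first and last pieces. Every subword of length $\ell+1$ lies in a piece, so $w$ is gapped by Lemma~\ref{lem:gapped}. By Lemma~\ref{lem:transport} the transports along the pieces compose to $\tau_w(u,u')$, which gives the required formula.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add:rigid}]
We continue with the same notation. It is enough to show that $g_v$ is the identity when $\eta < \theta/12$, since for the remaining references the bound $12(\eta/\theta)\lceil n/\ell \rceil$ is trivial.

Let $u$ be a run of length~$\ell$, and let $S, T$ be further independent samples. Consider the three words
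\[
uSv, \qquad uSTv, \qquad u(S \cup T)v.
\]
By~\eqref{eq:hn}, with probability at least $1 - 8\eta$ the word $uv$ is gapped, and the transports from $u$ to~$v$ in the first two words are $g_v \lambda_u$ and $g_v^2 \lambda_u$.

For the third word, let $b(W)$ be the probability over~$u$ that $uWv$ is not gapped. Then $\sum_W \nu(W) b(W) \leq \eta$. So the third word is gapped with probability at least
\[
\sum_W \min\left\{ \nu(W),\, \Pp(S \cup T = W) \right\} (1 - b(W)) \geq \theta - \eta.
\]
Since $\theta > 9\eta$, there is an outcome in which all of these things happen.

A section of $uSv$ gives a section of $u(S \cup T)v$, by mapping its middle term to $V(S \cup T)$. A section of $uSTv$ gives one too: replace its two middle terms by their common image in $V(S \cup T)$. Neither operation changes the terms in $u$ or~$v$. The transport in the third word therefore contains the graphs of both $g_v\lambda_u$ and $g_v^2\lambda_u$. It is itself the graph of a map, so $g_v = g_v^2$, and $g_v$ is the identity.
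\end{proof}

\begin{Caution}
The map $\pi_v : E \to V(X)$ need not be injective. Suppose we add one vertex which cones off the complex on~$X$, and sample it at a very low rate. This destroys all the reduced homology of the cloud, while a run of moderate length is unlikely to change. No method based on such runs can rule this out. Nor need $\pi_v$ be surjective: every nonempty sample sees the connected component of a connected cloud, but very sparse samples produce no long bar. An identification of $E$ with $V(X)$ requires geometric hypotheses, such as those of Section~\ref{sec:manifold}.
\end{Caution}

%-------------------------------------------------------------------
\section{Barcodes without a Gap}
\label{sec:nogap}

A barcode may have many long bars, and also a few of intermediate length. Then $\eps$ is close to~$1$ and the Rigidity Theorem says nothing. We show that the dependence on the route is still controlled by the number of intermediate bars alone.

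For subspaces $A, B$ of a vector space, write
\[
\dist(A,B) = \dim(A + B) - \dim(A \cap B).
\]
If $A, B$ are the graphs of linear maps, this is twice the rank of their difference.

\begin{Theorem}
\label{thm:nogap}
Let $\nu$ be monotone. Let $u, u'$ be any fixed words, and let $m, m'$ be independent runs of the same length. Let $\xi$ be the number of bars of $umu'$ which cover exactly one of $u$ and~$u'$. Then
\[
\Ee \dist\left( \tau_{umu'}(u,u'),\, \tau_{um'u'}(u,u') \right) \leq 2\, \Ee\, \xi^2.
\]
\end{Theorem}

The proof rests on a version of Harris's inequality for subspaces. We obtain it by the standard device of resampling one bit at a time. The quantity which appears at each step is the bifiltration subquotient used by Carlsson and de~Silva to count bars \cite[Theorem~5.3]{CdS}.

\begin{Proposition}
\label{prop:harris}
Let $\omega$ be a finite vector of independent bits, and let $\omega'$ be an independent copy. Let $A(\omega)$, $B(\omega)$ be subspaces of a fixed finite-dimensional space, both increasing in~$\omega$. Then
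\[
0 \leq \Ee \dim\left( A(\omega) \cap B(\omega) \right) - \Ee \dim\left( A(\omega) \cap B(\omega') \right)
\leq \Cov\left( \dim A, \dim B \right).
\]
In particular, $\Ee \dist(A(\omega), A(\omega')) \leq 2 \Var(\dim A)$.
\end{Proposition}

\begin{proof}
Let $\omega^i$ be obtained from~$\omega$ by replacing its first $i$ bits with those of~$\omega'$, and let $p_i = \Pp(\omega_i = 1)$. For any function~$F$ of two bit vectors, averaging over the $i$-th bits gives
\begin{equation}
\label{eq:resample}
\Ee F(\omega, \omega^{i-1}) - \Ee F(\omega, \omega^{i})
= p_i(1-p_i)\, \Ee\left( F_{11} - F_{10} - F_{01} + F_{00} \right).
\end{equation}
Here $F_{st}$ is $F(\omega, \omega^i)$ with the $i$-th bits of its two arguments set to $s$ and~$t$.

Let $A_0 \leq A_1$ and $B_0 \leq B_1$ be the corresponding values of $A(\omega)$ and $B(\omega^i)$. For $F = \dim A \cdot \dim B$, the bracket in~\eqref{eq:resample} is $\dim(A_1/A_0) \cdot \dim(B_1/B_0)$. For $F = \dim(A \cap B)$, it is the dimension of
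\[
(A_1 \cap B_1) \big/ \left( (A_0 \cap B_1) + (A_1 \cap B_0) \right).
\]
This space is a subquotient of $A_1/A_0$, and also of $B_1/B_0$. Its dimension therefore lies between zero and the product of their dimensions. Summing over~$i$ proves the first statement. For the second, take $B = A$ and note that
\[
\Ee \dist(A(\omega), A(\omega')) = 2\, \Ee \dim A - 2\, \Ee \dim(A(\omega) \cap A(\omega')).
\qedhere
\]
\end{proof}

\begin{Remark}
The upper bounds are attained when $A(\omega) = B(\omega)$ is the span of the basis vectors $e_i$ with $\omega_i = 1$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
By Lemma~\ref{lem:monotone}, the subspace $A = \tau_{umu'}(u,u')$ of the fixed space $L(u) \oplus L(u')$ is increasing in~$m$, and hence in the bits which generate~$m$. A bar which covers both $u$ and~$u'$ is full. By~\eqref{eq:transport}, $\dim A$ lies between $\rk(umu')$ and $\rk(umu') + \xi$. So does the constant $\dim L(u)$. Therefore
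\[
\Var(\dim A) \leq \Ee \left( \dim A - \dim L(u) \right)^2 \leq \Ee\, \xi^2,
\]
and Proposition~\ref{prop:harris} completes the proof.
\end{proof}

%-------------------------------------------------------------------
\section{Point Clouds on a Manifold}
\label{sec:manifold}

\subsection{Recovering the homology of the cloud}

Let $M$ be a closed connected Riemannian manifold of dimension~$d$, oriented over~$\Ff$. Let $X \subset M$ be finite, and fix $0 \leq k < d$. Let $V(S)$ be the $k$-th homology of the \v{C}ech complex of the open geodesic balls $B(x,r)$, $x \in S$.

We sample at constant rates~$p_x$. Say that the sampling has \textbf{density at least~$\kappa$} if
\[
\sum_{x \in X \cap B(y, r/2)} p_x \geq \kappa
\qquad \text{for every } y \in M.
\]

\begin{Theorem}[Recovery]
\label{thm:manifold}
There are positive constants $r_0, \kappa_0, c, C$, depending only on~$M$, with the following property. Suppose that $1 \leq \ell \leq r_0/r$, and that the sampling has density at least $\kappa \geq \kappa_0$. Let $w$ be a run of length $n \geq \ell$. Then, with probability at least
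\[
1 - C n r^{-d} e^{-c\kappa\ell},
\]
the run is $\ell$-gapped, and
\[
\pi_u : L(u) \to V(X) \cong H_k(M)
\]
is an isomorphism for every subword~$u$ of length at least~$\ell$.
\end{Theorem}

For instance, let $r \to 0$ with $\kappa$ fixed and $n$ a positive power of~$1/r$. With probability tending to~$1$, the full bars form a basis of~$H_k(M)$, and every other bar covers $O(\log(1/r))$ samples. In the language of Section~\ref{sec:features}, $\eps$ tends to zero, $E = V(X)$, and $g_v$ is the identity.

By contrast, for $0<k<d$ the \v{C}ech complex of a single uniform Poisson sample acquires the homology of~$M$ only when the expected number of points per ball grows like $\log(1/r)$; see \cite{BW,BO}. The zigzag works at densities where the individual samples have the wrong homology.

\subsection{Clusters of holes}

Choose $r_0$ smaller than the convexity radius of~$M$. Let $Y \subset M$ be a maximal set of points at pairwise distance at least~$r/2$. The balls $B(y,r/2)$, $y \in Y$, cover~$M$. Comparing volumes, we have $|Y| \leq C r^{-d}$, and every closed ball of radius~$r$ contains at most $D$ points of~$Y$. The constants $C, D$ depend only on~$M$.

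A \textbf{site} is a pair $(y,t)$ with $y \in Y$ and $1 \leq t \leq n$. Distinct sites $(y,t)$, $(y',t')$ are adjacent if $y, y'$ are at distance at most~$r$ and $|t - t'| \leq 1$. The site $(y,t)$ is \textbf{empty} if $S_t$ misses $B(y,r/2)$. A \textbf{cluster} is a connected component of the graph of empty sites.

\begin{Lemma}
\label{lem:clusters}
Let $\kappa_0 = 6D\log(3eD)$ and $c = 1/(6D)$. If the density is at least $\kappa \geq \kappa_0$, then the probability that some cluster has $\ell$ or more sites is at most $n|Y|e^{-c\kappa\ell}$.
\end{Lemma}

\begin{proof}
Each site has fewer than $3D$ neighbours. By the standard bound for connected subsets of a graph, at most $(3eD)^\ell$ connected sets of $\ell$ sites contain a given site. Each of these sets contains at least $\ell/(3D)$ pairwise non-adjacent sites. Such sites involve different samples or disjoint balls. They are therefore empty independently, each with probability at most~$e^{-\kappa}$. The total probability is at most
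\[
n|Y|\,(3eD)^\ell e^{-\kappa\ell/(3D)} \leq n|Y|\,e^{-c\kappa\ell}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
By Lemma~\ref{lem:clusters}, we may assume that every cluster has fewer than $\ell$ sites. The rest of the argument is deterministic.

Let $Z_t$ be the compact set of points of~$M$ which are not covered by the balls $B(x,r)$, $x \in S_t$. The corresponding set for $S_t \cup S_{t+1}$ is $Z_t \cap Z_{t+1}$, and for~$X$ it is empty. The nerve theorem gives $V(S_t) \cong H_k(M \setminus Z_t)$, naturally with respect to inclusions \cite[Lemma~3.4]{CO}. For compact $Z \subseteq M$, duality \cite[Theorem~6.2.17]{Spanier} gives a natural isomorphism
\[
H_k(M \setminus Z) \cong \bar H^j(M,Z), \qquad j = d - k \geq 1.
\]
Here $\bar H$ denotes the direct limit of singular cohomology over open neighbourhoods of~$Z$. So $\Vv(w)$ is isomorphic to the zigzag module
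\[
\dots \leftarrow \bar H^j(M,Z_t) \to \bar H^j(M, Z_t \cap Z_{t+1}) \leftarrow \bar H^j(M,Z_{t+1}) \to \cdots,
\]
and $\pi$ is induced by the last map in the natural exact sequence
\begin{equation}
\label{eq:exact}
H^{j-1}(M) \to \bar H^{j-1}(Z) \stackrel{\partial}{\longrightarrow} \bar H^j(M,Z) \to H^j(M).
\end{equation}

For a cluster~$\alpha$, let $O_t^\alpha$ be the union of the balls $B(y,r/2)$ with $(y,t) \in \alpha$. Put $O_t = \bigcup_\alpha O_t^\alpha$. If $(y,t)$ is not empty then $B(y,r/2)$ misses~$Z_t$, so $Z_t \subseteq O_t$. By the definition of adjacency,
\begin{equation}
\label{eq:disjoint}
O_t^\alpha \cap O_{t'}^{\alpha'} = \emptyset
\qquad \text{if } \alpha \neq \alpha' \text{ and } |t - t'| \leq 1.
\end{equation}
Hence $Z_t$ is the disjoint union of the compact sets $Z_t^\alpha = Z_t \cap O_t^\alpha$, and $Z_t \cap Z_{t+1}$ is the disjoint union of the sets $Z_t^\alpha \cap Z_{t+1}^\alpha$. For each~$\alpha$, all the sets $O_t^\alpha$ lie in one open ball~$B_\alpha$ of radius $\ell r \leq r_0$. This ball is contractible.

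Let $u$ be a subword of length at least~$\ell$.

\emph{The map $\pi_u$ is surjective.} Represent a class of $H^j(M)$ by a singular cocycle~$a$. On each~$B_\alpha$ we can write $a = \delta b_\alpha$. Define a cochain~$b_t$ on~$O_t$ by using $b_\alpha$ on~$O_t^\alpha$. The pair $(a,b_t)$ is a cocycle in the mapping cone of the restriction $C^*(M) \to C^*(O_t)$. It defines a class in $H^j(M,O_t)$, and hence a class $x_t \in \bar H^j(M,Z_t)$ which maps to~$[a]$. By~\eqref{eq:disjoint}, the cochains $b_t$ and $b_{t+1}$ agree on $O_t \cap O_{t+1}$, which is a neighbourhood of $Z_t \cap Z_{t+1}$. So the~$x_t$ form a section.

\emph{The map $\pi_u$ is injective.} Let $x$ be a section of~$u$ which maps to zero in~$H^j(M)$. By~\eqref{eq:exact} we can write $x_t = \partial y_t$, with $y_t \in \bar H^{j-1}(Z_t)$. On $Z_t \cap Z_{t+1}$, the difference $y_t - y_{t+1}$ lies in the kernel of~$\partial$, so it is the restriction of a class on~$M$. Adding this class to~$y_{t+1}$ does not change~$x_{t+1}$. Working from left to right, we can arrange that $y_t$ and $y_{t+1}$ always agree on $Z_t \cap Z_{t+1}$.

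Write $y_t = \sum_\alpha y_t^\alpha$, according to the decomposition of~$Z_t$ into the sets~$Z_t^\alpha$. The agreement holds for each cluster separately. So the classes $x_t^\alpha = \partial y_t^\alpha$ form a section~$x^\alpha$, and $x = \sum_\alpha x^\alpha$. A cluster occupies fewer than $\ell$ consecutive times, so $x^\alpha$ vanishes at the first or at the last sample of~$u$. Thus $x$ is null.

We have shown that $\rk(u) = \dim H_k(M) = \rk(w)$ for every such subword~$u$. A bar which covers~$u$ is therefore full, and $w$ is gapped.
\end{proof}

%-------------------------------------------------------------------
\section*{Concluding Remarks}

We have answered the question which motivated topological bootstrapping, in the following sense. When points are sampled independently, a gap in the zigzag barcode certifies a fixed space of features which nearly all samples detect. The long bars follow those features in a way which does not depend on the intermediate samples. The certificate needs no model for the data, and its reliability can be estimated from the barcode. For practice, the results suggest drawing points independently rather than fixing the size of a sample, and varying the rate as in Example~\ref{ex:tworate}.

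Two questions are left open. First, for constant-rate sampling we have not shown that $g_v$ is always the identity. It acts trivially on the image of $E$ in~$V(X)$, and we know of no example in which it is needed. Second, Theorem~\ref{thm:manifold} requires the density to exceed a large constant, and it concerns \v{C}ech complexes only. One would like to know whether there is a sharp critical density for each homological degree, and whether the same recovery holds for Vietoris--Rips complexes. The Rigidity Theorem applies at every density and to both constructions, so it may be a useful starting point.

\begin{thebibliography}{99}

\bibitem{BO}
O.~Bobrowski and G.~Oliveira.
Random \v{C}ech complexes on Riemannian manifolds.
\emph{Random Structures \& Algorithms} 54 (2019).

\bibitem{BS}
O.~Bobrowski and P.~Skraba.
Homological percolation: the formation of giant $k$-cycles.
\emph{International Mathematics Research Notices} (2022).

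\bibitem{BW}
O.~Bobrowski and S.~Weinberger.
On the vanishing of homology in random \v{C}ech complexes.
\emph{Random Structures \& Algorithms} 51 (2017).

\bibitem{CM}
Y.~Cao and A.~Monod.
Approximating persistent homology for large datasets.
arXiv:2204.09155.

\bibitem{CdS}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Foundations of Computational Mathematics} 10 (2010), 367--405.
Numbering as in arXiv:0812.0197.

\bibitem{Chazal}
F.~Chazal, B.~T.~Fasy, F.~Lecci, B.~Michel, A.~Rinaldo and L.~Wasserman.
Subsampling methods for persistent homology.
\emph{Proc.\ 32nd International Conference on Machine Learning} (2015).

\bibitem{CO}
F.~Chazal and S.~Oudot.
Towards persistence-based reconstruction in Euclidean spaces.
\emph{Proc.\ 24th Symposium on Computational Geometry} (2008).

\bibitem{DKLP}
E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill.
Topological quantum memory.
\emph{Journal of Mathematical Physics} 43 (2002).

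\bibitem{Fasy}
B.~T.~Fasy, F.~Lecci, A.~Rinaldo, L.~Wasserman, S.~Balakrishnan and A.~Singh.
Confidence sets for persistence diagrams.
\emph{Annals of Statistics} 42 (2014).

\bibitem{Harris}
T.~E.~Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society} 56 (1960), 13--20.

\bibitem{KM}
W.~Kim and F.~M\'emoli.
Generalized persistence diagrams for persistence modules over posets.
\emph{Journal of Applied and Computational Topology} 5 (2021).

\bibitem{Kinser}
R.~Kinser.
The rank of a quiver representation.
\emph{Journal of Algebra} 320 (2008).

\bibitem{RB}
Y.~Reani and O.~Bobrowski.
Cycle registration in persistent homology with applications in topological bootstrap.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 45 (2023).

\bibitem{RKP}
B.~Roycraft, J.~Krebs and W.~Polonik.
Bootstrapping persistent Betti numbers and other stabilizing statistics.
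arXiv:2005.01417.

\bibitem{Seymour}
P.~D.~Seymour.
On incomparable collections of sets.
\emph{Mathematika} 20 (1973), 208--209.

\bibitem{Spanier}
E.~H.~Spanier.
\emph{Algebraic Topology}.
McGraw--Hill, 1966.

\bibitem{TC}
A.~Tausz and G.~Carlsson.
Applications of zigzag persistence to topological data analysis.
arXiv:1108.3545.

\end{thebibliography}

\end{document}
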